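\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,cite}
\allowdisplaybreaks
\numberwithin{equation}{section}
\DeclareMathOperator*{\res}{res}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ko}{\mathcal{K}}
\newcommand{\la}{\lambda}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{Cauchy--Jost function, positivity of the $\tau$-function\\ and regularity of the KPII hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cauchy--Jost function of the KPII equation is studied for real scattering data of arbitrary size and support. All its minors on sets invariant under complex conjugation are shown to be positive multiples of the Cauchy determinants, with explicit two-sided bounds. Hence the equation that generates the hierarchy holds in finite form for all real Miwa shifts, and the $\tau$-function is positive. The converse is also proved: a kernel with a Cauchy pole and mild regularity, whose minors of this kind do not vanish up to order six, solves the $\dbar$-problem of KPII. The number six cannot be lowered.
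\end{abstract}

\section{Introduction}
The Kadomtsev--Petviashvili hierarchy can be encoded in the single relation $X(\nu)F(\la,\mu)=-F(\la,\nu)F(\nu,\mu)$. Here $X(\nu)$ generates the time derivatives and $F$ is the Cauchy--Jost, or Cauchy--Baker--Akhiezer \cite{GO}, function. Bogdanov and Konopelchenko \cite{BK} obtained this relation and its discrete versions from the Hirota identity, for data with compact support. Boiti, Pempinelli and Pogrebkov \cite{BPP} observed that decaying potentials do not have such data, and derived the relation from the $\dbar$-problem, which they assumed to be uniquely solvable. Their result is infinitesimal. The corresponding finite transformations are the Miwa shifts, i.e., rational similarity transformations of the scattering data, and they have minors of $F$ in the denominator. For decaying potentials these transformations were written down for any order $n$ in \cite{BPPP}, where regularity was examined in detail only for $n=1,2$. See also \cite{P} for the Hirota difference equation, \cite{BPP2} for pure solitons, and \cite{BGO} for $\tau$-functions of matrix $\dbar$-problems with compact support.

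Here we prove that regularity of the finite transformations is \emph{equivalent} to the $\dbar$-problem. In one direction, let the real scattering data $r$ be of any size. Consider the matrix of values of the normalized Cauchy--Jost function on two disjoint sets, each invariant under conjugation. We show that every singular value of this matrix differs from that of the Cauchy matrix by a factor of at most $e^{2\|r\|}$, where the norm is defined in (\ref{norm}). The factor depends neither on the number and position of the points nor on the times. This gives a positive $\tau$-function on the whole group of real Miwa shifts. In the other direction, take any kernel with a Cauchy pole and some mild regularity. If its minors on such sets do not vanish for orders up to six, then it is the Cauchy--Jost function of uniquely determined scattering data. Orders up to five are not enough. This equivalence is a counterpart, for continuous spectrum, of the regularity criteria for finite-gap \cite{DN} and soliton \cite{KW} solutions. To our knowledge both directions are new.

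Several of the tools are known. Solvability of the $\dbar$-problem for large real data rests on the similarity principle of Bers and Vekua \cite{Bers,Vekua}, and the Cauchy--Jost function is a version of Vekua's fundamental kernel. Grinevich \cite{Gr} and Chen \cite{Chen} treated large potentials of KPII, and the norm (\ref{norm}) is used in \cite{Chen} to bound the Jost solution. The treatment of $\tau$ as a cocycle follows \cite{SW}; its positivity on real group elements was studied for KdV by Kotani \cite{Kot}. In the converse we use a lemma of Rad\'o \cite{Rado}, and the classical idea that a linear family of sense-preserving maps obeys an elliptic system, see \cite{MT,AJ}.

The plan is the following. In Sec.\ 2 we fix the class of scattering data and collect the facts on the $\dbar$-problem that we need. In Sec.\ 3 we construct the Cauchy--Jost function and obtain the equation of \cite{BPP}, see (\ref{X}), with no solvability assumption and with $X(\nu)$ the derivative along a global flow. In Sec.\ 4 we prove the bounds (\ref{sv}) and (\ref{taub}). In Sec.\ 5 they are applied to finite transformations, the $\tau$-function and solitons on a background. Sec.\ 6 contains the converse and its sharpness, and Sec.\ 7 some final comments.

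\section{Scattering data, $\dbar$-problem and the Jost solutions}
We write $z=z_\Re+iz_\Im$ and denote the area element by $d^2z$. A subset of $\CC$ is called \emph{symmetric} if it is invariant under conjugation. A function is called symmetric if $\phi(\bar z)=\ol{\phi(z)}$. Let
\begin{equation}
(Th)(\mu)=\frac1\pi\int\frac{h(z)\,d^2z}{\mu-z},\qquad
\|h\|=\sup_{\nu\in\CC}\frac1\pi\int\frac{|h(z)|\,d^2z}{|z-\nu|}.\label{norm}
\end{equation}
Let $\Ko$ be the class of functions $h$ that belong to $L^p_{\rm loc}(\CC)$ for all $p<\infty$ and satisfy $\|h\mathbf 1_{|z|>\rho}\|\to0$ as $\rho\to\infty$. For $h\in\Ko$ we have $\dbar Th=h$ and $|Th|\le\|h\|<\infty$, and $Th$ is symmetric if $h$ is. By \emph{scattering data} we always mean a symmetric function $r\in\Ko$. Symmetry expresses reality of the potential $u$ of the heat operator $-\partial_{x_2}+\partial_{x_1}^2-u$.

The class $\Ko$ contains every $h$ with $|h|\le B$ and $\eps^2=\int|h|^2|z_\Im|\,d^2z<\infty$. Indeed, let $H(y)$ be the $L^2$-norm of $h$ on the line $z_\Im=y$. The H\"older inequality on this line gives
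\[
\int\frac{|h|\,dz_\Re}{|z-\nu|}\le C\min\Bigl\{H(y)|y-\nu_\Im|^{-1/2},\ (BH(y))^{1/2}|y-\nu_\Im|^{-1/4}\Bigr\}.
\]
Use the first bound where $|y|>1$ and $|y-\nu_\Im|>1$, and the second one elsewhere. The H\"older inequality in $y$, with exponents $2$ and $4$ respectively, gives $\|h\|\le C(\eps+\sqrt{B\eps})$. It remains to apply this to $h\mathbf 1_{|z|>\rho}$. Now, for a real smooth potential of any size that decays exponentially together with its derivatives, the data $r$ exist \cite{Gr} and are bounded by a constant times any negative power of $1+|z_\Im|+|z_\Re z_\Im|$ \cite{Chen}. So they belong to $\Ko$. Nothing else about the direct problem is needed below.

We write $h_k\to h$ if the convergence holds almost everywhere and $|h_k|\le|m|$ for some fixed $m\in\Ko$. The set $\{Th:|h|\le|m|\}$ is relatively compact in the space $C_0(\CC)$ of continuous functions vanishing at infinity. Indeed, the contributions of $|z|\le\rho$ are uniformly H\"older continuous and uniformly $O(1/|\mu|)$, while those of $|z|>\rho$ are uniformly small. Together with dominated convergence this shows that $h_k\to h$ implies $Th_k\to Th$ uniformly.

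The equation of the inverse problem is
\begin{equation}
\dbar\phi(z)=r(z)\phi(\bar z).\label{dbar}
\end{equation}
By a solution we mean a function that is continuous outside a finite symmetric set and satisfies (\ref{dbar}) there as a distribution. By the Calder\'on--Zygmund inequality it belongs there to $W^{1,p}_{\rm loc}$ for all $p<\infty$, so the Leibniz and Stokes formulas apply. We say that $\phi$ has residue $c$ at a point $a$ if $(z-a)\phi(z)\to c$ as $z\to a$.

Let $\phi$ be a symmetric solution. Put $h=r\ol\phi/\phi$, and $h=0$ where $\phi=0$. Then $\dbar(e^{-Th}\phi)=0$, which is the similarity principle:
\begin{equation}
\phi=e^{s}R,\qquad s=Th,\quad |h|\le|r|,\label{sim}
\end{equation}
with $R$ holomorphic outside the exceptional points. If $\phi$ is any solution, so is $\ol{\phi(\bar z)}$. Hence $\phi=\phi'+i\phi''$ with symmetric solutions $\phi'$ and $\phi''$. If $\phi$ vanishes at infinity and all its residues are zero, the same is true of $\phi'$ and $\phi''$, and they are zero by (\ref{sim}) and the Liouville theorem. Thus \emph{a solution that vanishes at infinity and has residues at all its exceptional points is determined by these residues.} We refer to this as uniqueness.

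The operator $\phi\mapsto T(r(z)\phi(\bar z))$ is compact on continuous functions on the Riemann sphere. By uniqueness and the Fredholm alternative there is exactly one continuous solution $\chi[r]$ of (\ref{dbar}) equal to $1$ at infinity. It is symmetric, and in (\ref{sim}) it has $R=1$. Therefore
\begin{equation}
e^{-\|r\|}\le|\chi[r](z)|\le e^{\|r\|}.\label{chib}
\end{equation}
If $r_k\to r$, the functions $\chi[r_k]=1+T(r_k\ol{\chi[r_k]})$ form a relatively compact set, and each limit point solves the equation for $\chi[r]$. So $\chi[r_k]\to\chi[r]$ uniformly.

All evolutions considered below have the form
\begin{equation}
r^G(z)=r(z)\frac{G(\bar z)}{G(z)},\label{rG}
\end{equation}
where $G$ is symmetric and is holomorphic and nonzero outside a finite set. Since $|r^G|=|r|$, they preserve both the class $\Ko$ and the norm. A function $\phi$ solves (\ref{dbar}) with data $r^G$ if and only if $G\phi$ solves it with data $r$. The real times $x=(x_1,\dots,x_N)$ correspond to $G=e^{\ell(z)x}$, where $\ell(z)x=\sum_{k=1}^Nz^kx_k$, and for this $G$ we write $r_x$ instead of $r^G$. The dual data are $\tilde r(z)=-r(\bar z)$, and we set $\xi[r]=\chi[\tilde r]$. In this notation the Jost and dual Jost solutions of \cite{BPP} are $\varphi=e^{\ell(z)x}\chi[r_x]$ and $\psi=e^{-\ell(z)x}\xi[r_x]$.

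Finally, let $\phi$ be a solution with data $r'$, let $\tilde\phi$ be a solution with data $\tilde r$, and let $h$ be rational. Apply the Stokes formula to $h\phi\tilde\phi$ in the disc $|z|<\rho$ with a symmetric family of small discs removed, and substitute $z\to\bar z$ in the term containing $\tilde r$. We get
\begin{multline}
\lim_{\rho\to\infty}\frac1{2\pi i}\oint_{|z|=\rho}h\phi\tilde\phi\,dz-\sum\res h\phi\tilde\phi\\
=\frac1\pi\int\bigl(h(z)r'(z)-h(\bar z)r(z)\bigr)\phi(\bar z)\tilde\phi(z)\,d^2z,\label{green}
\end{multline}
provided the residues at the finite points exist and the last integral converges absolutely.

\section{The Cauchy--Jost function and its evolutions for data of arbitrary size}
We define $f(\la,\cdot)=f[r](\la,\cdot)$ as the solution of (\ref{dbar}) on $\CC\setminus\{\la,\bar\la\}$ that vanishes at infinity, has residue $1$ at $\la$ and, if $\la\notin\RR$, has residue $0$ at $\bar\la$.

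To see that it exists, note that $R\chi[r^R]$ solves (\ref{dbar}) for every symmetric rational function $R\not\equiv0$. For real $\la$ take $R=1/(z-\la)$ and divide by the nonzero number $\chi[r^R](\la)$. For $\la\notin\RR$ take $R=c/(z-\la)+\bar c/(z-\bar\la)$ with $|c|=1$. The residue at $\la$ is then $c\chi[r^R](\la)$. This is a continuous odd function of $c$ without zeros, so its values do not lie on one real line through the origin. Real linear combinations therefore give symmetric solutions $\phi_1$ and $\phi_i$ with residues $1$ and $i$ at $\la$, and $f(\la,\cdot)=(\phi_1-i\phi_i)/2$.

By uniqueness $\ol{f(\la,\mu)}=f(\bar\la,\bar\mu)$. Thus (\ref{sim}) gives, for all $\la$ and $c$,
\begin{equation}
cf(\la,\mu)+\bar cf(\bar\la,\mu)=e^{s(\mu)}\biggl(\frac{ce^{-s(\la)}}{\mu-\la}+\frac{\bar ce^{-s(\bar\la)}}{\mu-\bar\la}\biggr),\label{rep}
\end{equation}
where $s=Th$ depends on $\la$ and $c$, and $|h|\le|r|$. Taking $c=1$ and $c=i$ we obtain
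\begin{equation}
|f(\la,\mu)|\le e^{2\|r\|}\biggl(\frac1{|\mu-\la|}+\frac1{|\mu-\bar\la|}\biggr),\label{fb}
\end{equation}
and we see that $\mu f(\la,\mu)$ has a limit as $\mu\to\infty$. Moreover, \emph{$f[r](\la,\mu)$ is jointly continuous in $r$, $\la$ and $\mu$ for $\mu\ne\la,\bar\la$.} Indeed, let $r_k\to r$ and $\la_k\to\la$. Every subsequence of the functions $s_k$ in (\ref{rep}) has a uniformly convergent subsequence. Along it the right-hand side converges, locally uniformly off $\la$ and $\bar\la$, to a decaying solution with data $r$ and with the required residues. Uniqueness identifies the limit.

We now use (\ref{green}) with $h=1$. First let $r'=r$ and $\phi=f(\la,\cdot)$, and take $\tilde\phi=f[\tilde r](\mu,\cdot)$ or $\tilde\phi=\xi[r]$. This gives the first two of the equalities
\begin{equation}
\begin{gathered}
f[r](\la,\mu)=-f[\tilde r](\mu,\la),\\
\lim_{\mu\to\infty}\mu f(\la,\mu)=\xi(\la),\qquad \lim_{\la\to\infty}\la f(\la,\mu)=-\chi(\mu),
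\end{gathered}\label{dual}
\end{equation}
and the third follows from them. In particular, $f(\cdot,\mu)$ is a solution with data $\tilde r$ and residue $-1$ at $\mu$, so $f$ satisfies both $\dbar$-equations of \cite{BPP}. Next, the choice $\phi=f[r'](\la,\cdot)$, $\tilde\phi=f[r](\cdot,\mu)$ justifies in our class the following formula of \cite{BPP}:
\begin{equation}
f[r'](\la,\mu)-f[r](\la,\mu)=\frac1\pi\int f[r'](\la,\bar z)\bigl(r'(z)-r(z)\bigr)f[r](z,\mu)\,d^2z.\label{diff}
\end{equation}

To each $\nu\in\CC$ we attach a flow with complex time $t$:
\begin{equation}
r_t=r^{G_t},\qquad G_t(z)=\exp\Bigl(\frac t{\nu-z}+\frac{\bar t}{\bar\nu-z}\Bigr).\label{flow}
\end{equation}
These flows exist for all $t$ and commute with each other and with the times $x_k$. We let $X(\nu)=\partial/\partial t=\frac12(\partial_{t_\Re}-i\partial_{t_\Im})$. With $h(z)=1/(\nu-z)$ we have
\[
|r_{t'}-r_t|\le2|t'-t|\,|r|\,|h(\bar z)-h(z)|.
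\]
Suppose that the pairs $\{\la,\bar\la\}$, $\{\mu,\bar\mu\}$ and $\{\nu,\bar\nu\}$ are disjoint. By (\ref{fb}) the difference quotients in (\ref{diff}) then have an integrable majorant. So $f=f[r_t]$ is continuously differentiable in $t$, and
\[
X(\nu)f(\la,\mu)=\frac1\pi\int\bigl(h(\bar z)-h(z)\bigr)r_t(z)f(\la,\bar z)f(z,\mu)\,d^2z.
\]
By (\ref{green}) this is the sum of the residues of $h(z)f(\la,z)f(z,\mu)$ at $\la$, $\mu$ and $\nu$:
\begin{equation}
X(\nu)f(\la,\mu)=\Bigl(\frac1{\mu-\nu}-\frac1{\la-\nu}\Bigr)f(\la,\mu)-f(\la,\nu)f(\nu,\mu).\label{X}
\end{equation}
This is the main equation of \cite{BPP}, now valid for all scattering data.

The same argument applies to $h=z^k$ if $\int_{|z|>1}|r|\,|(z^k)_\Im|\,|z|^{-2}d^2z<\infty$. For $f=f[r_x]$ it gives the $k$-th equation of the hierarchy,
\begin{equation}
\partial_{x_k}f(\la,\mu)=(\la^k-\mu^k)f(\la,\mu)-\lim_{\rho\to\infty}\frac1{2\pi i}\oint_{|\nu|=\rho}\nu^kf(\la,\nu)f(\nu,\mu)\,d\nu.\label{xk}
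\end{equation}
For $k=1$ the condition always holds, and by (\ref{dual})
\begin{equation}
\partial_{x_1}f(\la,\mu)=(\la-\mu)f(\la,\mu)+\xi(\la)\chi(\mu).\label{x1}
\end{equation}
Hence $F(x,\la,\mu)=e^{(\ell(\mu)-\ell(\la))x}f[r_x](\la,\mu)$ satisfies $F_{x_1}=\psi(x,\la)\varphi(x,\mu)$. By (\ref{fb}) it tends to zero when $(\la-\mu)_\Re x_1\to+\infty$. So $F$ is the primitive by which the Cauchy--Jost function is defined in \cite{BPP}.

\section{Minors of the Cauchy--Jost function}
Let $\Lambda=\{\la_1,\dots,\la_n\}$ and $M=\{\mu_1,\dots,\mu_n\}$ be disjoint symmetric sets of $n$ points each. They may lie anywhere, in particular inside the support of $r$. Put
\begin{equation}
A=\bigl(f(\la_i,\mu_j)\bigr),\qquad A_0=\Bigl(\frac1{\mu_j-\la_i}\Bigr),\qquad
\tau(\Lambda,M)=\frac{\det A}{\det A_0}.\label{tau}
\end{equation}
The Cauchy determinant $\det A_0$ is nonzero. We call $\det A$ a \emph{symmetric minor} of order $n$.

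Let $E_\Lambda$ be the space of rows $c=(c_\la)_{\la\in\Lambda}$ with $c_{\bar\la}=\ol{c_\la}$. Its real dimension is $n$ and the Hermitian product is real on it, so an orthonormal basis of $E_\Lambda$ is a unitary basis of $\CC^n$. The maps $c\mapsto cA$ and $c\mapsto cA_0$ send $E_\Lambda$ to $E_M$. Hence $\tau(\Lambda,M)$ is real, and the singular values $\sigma_1\ge\dots\ge\sigma_n$ of $A$ and $A_0$ can be computed on these real spaces.

We compare the two linear maps by means of a nonlinear one. For $c\in E_\Lambda\setminus\{0\}$ let
\[
R_c(z)=\sum_{\la\in\Lambda}\frac{c_\la}{z-\la},\qquad \chi_c=\chi[r^{R_c}],\qquad
\Theta(c)=\bigl(c_\la\chi_c(\la)\bigr)_{\la\in\Lambda}\in E_\Lambda.
\]
The map $\Theta$ is continuous, because $c_k\to c\neq0$ implies $r^{R_{c_k}}\to r^{R_c}$. It is odd, because $r^{-R}=r^R$. The function $R_c\chi_c$ is a decaying solution of (\ref{dbar}) with residues $\Theta(c)_\la$. By uniqueness it equals $\sum_\la\Theta(c)_\la f(\la,\cdot)$, and evaluation on $M$ gives
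\begin{equation}
(\Theta(c)A)_\mu=\chi_c(\mu)\,(cA_0)_\mu,\qquad\mu\in M.\label{inter}
\end{equation}
With $K=e^{\|r\|}$ we obtain from (\ref{chib})
\begin{equation}
K^{-1}|c|\le|\Theta(c)|\le K|c|,\qquad K^{-1}|cA_0|\le|\Theta(c)A|\le K|cA_0|.\label{comp}
\end{equation}

Let $E,E'\subset E_\Lambda$ be subspaces with $\dim E+\dim E'=n+1$. The projection of $\Theta(c)$ to the orthogonal complement of $E'$ is a continuous odd map from the unit sphere of $E$ to a space of dimension $\dim E-1$. By the Borsuk--Ulam theorem it has a zero. Thus there is a unit vector $c\in E$ with $\Theta(c)\in E'$.

Choose $E$ of dimension $k$ on which $|cA_0|\ge\sigma_k(A_0)|c|$, and $E'$ of dimension $n-k+1$ on which $|cA|\le\sigma_k(A)|c|$. For the vector just found, (\ref{comp}) gives
\[
K^{-1}\sigma_k(A_0)\le|\Theta(c)A|\le K\sigma_k(A).
\]
Next choose $E$ of dimension $n-k+1$ on which $|cA_0|\le\sigma_k(A_0)|c|$, and $E'$ of dimension $k$ on which $|cA|\ge\sigma_k(A)|c|$. This gives $K^{-1}\sigma_k(A)\le K\sigma_k(A_0)$. In particular $\det A\ne0$. Replacing $r$ by $tr$, $0\le t\le1$, we get a real continuous function $\tau$ of $t$ that has no zeros and equals $1$ at $t=0$. So $\tau>0$, and we have proved our first main result.

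\emph{For all scattering data $r$, all $n$ and all disjoint symmetric $n$-point sets $\Lambda$ and $M$,}
\begin{gather}
e^{-2\|r\|}\le\frac{\sigma_k(A)}{\sigma_k(A_0)}\le e^{2\|r\|},\qquad k=1,\dots,n,\label{sv}\\
e^{-2n\|r\|}\le\tau(\Lambda,M)\le e^{2n\|r\|}.\label{taub}
\end{gather}
Since the norm is preserved by (\ref{rG}), the bounds are uniform with respect to all evolutions.

The constant $2$ in (\ref{sv}) cannot be decreased. Take $n=1$ and real $\la$, $\mu$ far apart. Let $h=(\mu-z)/|\mu-z|$ for $|z-\mu|<1$, $h=-(\la-z)/|\la-z|$ for $|z-\la|<1$, and $h=0$ elsewhere. Then $\phi=e^{Th}/(z-\la)$ solves (\ref{dbar}) with $r=h\phi/\ol\phi$, so that $\ln\tau=Th(\mu)-Th(\la)$. As $|\la-\mu|\to\infty$ we have $\ln\tau\to4$ and $\|r\|\to2$.

\section{Evolution with respect to Miwa shifts and the $\tau$-function}
Real Miwa shifts form the group $\Gamma$ of symmetric rational functions equal to $1$ at infinity, which acts by (\ref{rG}). We call $G\in\Gamma$ \emph{simple} if
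\[
G(z)=G_{\Lambda M}(z)=\prod_{j=1}^n\frac{z-\mu_j}{z-\la_j}
\]
with $\Lambda$ and $M$ as in Sec.\ 4. In this case we write $\tau(r,G)$ for the ratio (\ref{tau}), with $\tau(r,1)=1$ for $n=0$.

Let $G$ be simple and $\la\notin\Lambda\cup M$. The function $G(\la)^{-1}f[r^G](\la,z)G(z)$ of $z$ is a decaying solution of (\ref{dbar}) with data $r$. By uniqueness it equals $f(\la,z)+\sum_ic_if(\la_i,z)$ for some constants $c_i$. It vanishes on $M$, and $A$ is invertible by (\ref{sv}). Thus
\begin{equation}
\frac{G(\mu)}{G(\la)}f[r^G](\la,\mu)=f(\la,\mu)-\sum_{i,j=1}^nf(\la,\mu_j)(A^{-1})_{ji}f(\la_i,\mu).\label{fin}
\end{equation}
The algebraic form of this equality is known, cf.\ \cite{BK,BPPP}. What we add is that it is nonsingular for all data, all times and all simple $G$. It is the finite form of (\ref{X}): for $G=(z-b)/(z-\nu)$ with real $b$ and $\nu$, its derivative in $b$ at $b=\nu$ is (\ref{X}), because $(b-\nu)f(\nu,b)\to1$.

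Let $G'=G_{\Lambda'M'}$, where the four sets $\Lambda$, $M$, $\Lambda'$, $M'$ are disjoint. On $\Lambda'\times M'$ the right-hand side of (\ref{fin}) is the Schur complement of $A$ in the matrix of $f$ on $(\Lambda\cup\Lambda')\times(M\cup M')$. Take determinants and divide by the same identity for $r=0$. The result is
\begin{equation}
\tau(r,GG')=\tau(r,G)\,\tau(r^G,G').\label{coc}
\end{equation}

To allow repeated shifts we extend $\tau$ to all of $\Gamma$. For simple $G_1,\dots,G_k$ put
\[
\Pi=\prod_{j=1}^k\tau\bigl(r^{G_1\cdots G_{j-1}},G_j\bigr).
\]
By Sec.\ 3, $\Pi$ is continuous in the zeros and poles as long as each $G_j$ stays simple and of the same order. We claim that $\Pi=\tau(r,G_1\cdots G_k)$ whenever the product is simple.

Note first that if a zero $\mu_j$ of a simple $G$ tends to a pole $\la_i$, both being real or both nonreal, then $\tau(r,G)$ tends to its value for the reduced function. Indeed, multiply the column of $\mu_j$ in $A$ and $A_0$ by $\mu_j-\la_i$, and in the nonreal case the column of $\bar\mu_j$ by $\bar\mu_j-\bar\la_i$. By the residue conditions on $f$ these columns tend to coordinate vectors.

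Now match, in a symmetric way, the zeros and poles that cancel in $G_1\cdots G_k$. Perturb all zeros and poles slightly and symmetrically so that they become distinct. The claim then holds by (\ref{coc}). Move the matched zeros onto their poles, one real point or one conjugate pair at a time, and then remove the rest of the perturbation. By the preceding remark and by continuity the equality survives each step, which proves the claim.

Every $G\in\Gamma$ is a product of simple factors, as one sees by inserting auxiliary real zeros and poles. We define $\tau(r,G)=\Pi$. This does not depend on the factorization: if a fixed factorization of $G^{-1}$ is appended to any factorization of $G$, the total product is $\tau(r,1)=1$ by the claim.

Thus \emph{$\tau(r,G)$ is defined and positive on the whole of $\Gamma$, and (\ref{coc}) holds for all $G,G'\in\Gamma$. For all $G\in\Gamma$ and all disjoint symmetric $n$-point sets $\Lambda$, $M$ we have the Fay identity}
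\begin{equation}
\det\bigl(f[r^G](\la_i,\mu_j)\bigr)=\frac{\tau(r,GG_{\Lambda M})}{\tau(r,G)}\det\Bigl(\frac1{\mu_j-\la_i}\Bigr).\label{fay}
\end{equation}
No formal series enter here. For distinct real $a,b,c,d$ and $G_{ab}=(z-b)/(z-a)$, the cases $n=1,2$ give the Hirota--Miwa equation, in which we omit the argument $r$:
\begin{multline}
(a-c)(d-b)\,\tau(G)\tau(GG_{ab}G_{cd})=(d-a)(b-c)\,\tau(GG_{ab})\tau(GG_{cd})\\
-(b-a)(d-c)\,\tau(GG_{ad})\tau(GG_{cb}).\label{HM}
\end{multline}

The link with the usual $\tau(x)$ is as follows. Suppose that $\chi[r_x](\mu)=1-w(x)/\mu+o(1/\mu)$, where $u=-2w_{x_1}$ and $w=\partial_{x_1}\ln\tau(x)$ as in \cite{BPP}. Multiply (\ref{fin}) by $-\la$, let $\la\to\infty$ and expand in $1/\mu$. By (\ref{dual}) and (\ref{x1}), the shift $G$ adds to $w$ the quantity
\[
\sum_j(\la_j-\mu_j)+\sum_{i,j}\chi(\mu_j)(A^{-1})_{ji}\xi(\la_i)=\operatorname{tr}\bigl(A^{-1}\partial_{x_1}A\bigr)=\partial_{x_1}\ln\tau(r_x,G).
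\]
So $\tau(x)\tau(r_x,G)$ is the shifted $\tau$-function.

The bound (\ref{taub}) also controls solitons on a background. Let all $\la_i$ and $\mu_j$ be real and distinct, and let $C$ be a real $n\times n$ matrix. The binary Darboux transformation \cite{MS,BPPP} leads to the potential $u-2\partial_{x_1}^2\ln\Delta_r$, where $\Delta_r=\det(1+C\mathsf F)$ and $\mathsf F=(F(x,\la_i,\mu_j))$. By the Binet--Cauchy formula
\begin{equation}
\Delta_r(x)=\sum_{I,J}d_{IJ}\,\tau(r_x,G_{IJ})\exp\Bigl(\sum_{\mu\in J}\ell(\mu)x-\sum_{\la\in I}\ell(\la)x\Bigr).\label{sol}
\end{equation}
Here $I\subset\Lambda$ and $J\subset M$ have equal size, the coefficients $d_{IJ}$ do not depend on $r$, and $d_{\emptyset\emptyset}=1$. If all $d_{IJ}\ge0$, then $e^{-2n\|r\|}\le\Delta_r/\Delta_0\le e^{2n\|r\|}$ for all $x$.

Conversely, let $N\ge2n-1$ and fix $I$ and $J$. By interpolation we can choose $x$ so that, up to a common constant, $\ell(\cdot)x$ equals $t$ on $J\cup(\Lambda\setminus I)$ and $-t$ at the other points of $\Lambda\cup M$. If $d_{IJ}\ne0$, this term dominates (\ref{sol}) as $t\to+\infty$, by (\ref{taub}). So a negative coefficient forces $\Delta_r$ to change sign. Thus for $N\ge2n-1$, on every background, $\Delta_r$ has no zeros if and only if all $d_{IJ}\ge0$.

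\section{Reconstruction of the $\dbar$-problem from regularity}
The right-hand side of (\ref{fin}) makes sense for any kernel whose symmetric minors do not vanish. We now determine which kernels have this property. A function $f(\la,\mu)$, defined for $\mu\ne\la,\bar\la$, is called \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(a)] $\ol{f(\la,\mu)}=f(\bar\la,\bar\mu)$.
\item[(b)] Each $f(\la,\cdot)$ is continuous, has residue $1$ at $\la$ and, if $\la\notin\RR$, residue $0$ at $\bar\la$. The limit $\xi(\la)=\lim_{\mu\to\infty}\mu f(\la,\mu)$ exists and tends to $1$ as $\la\to\infty$.
\item[(c)] For each $\la$ the distribution $(\mu-\bar\la)\dbar_\mu f(\la,\mu)$ on $\CC\setminus\{\la,\bar\la\}$ is a function of class $\Ko$.
\end{itemize}
These conditions contain no differential equation, and not even continuity in $\la$ is required.

Every $f[r]$ is admissible. Properties (a) and (b) were proved in Sec.\ 3. The function in (c) is $(\mu-\bar\la)r(\mu)f(\la,\bar\mu)$. By (\ref{fb}) it is at most $C|r|$ in modulus, except near $\mu=\la$ for nonreal $\la$. Near $\bar\la$ the function $f(\la,\cdot)$ has zero residue, so (\ref{dbar}) holds across this point. Its right-hand side is locally in $L^p$ for all $p<2$. By the Sobolev embedding $f(\la,\cdot)$ is in $L^p$ near $\bar\la$ for all $p<\infty$, and (c) follows.

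Our second main result is the following. \emph{For an admissible kernel $f$ these properties are equivalent:
\begin{itemize}
\item[\rm(i)] $f=f[r]$ for some scattering data $r$;
\item[\rm(ii)] $\tau(\Lambda,M)>0$ for all disjoint symmetric sets of equal size;
\item[\rm(iii)] no symmetric minor of order $1$, $2$ or $6$ vanishes.
\end{itemize}
The data in {\rm(i)} are unique. There are admissible kernels with $\tau(\Lambda,M)>0$ for all orders $n\le5$ for which {\rm(i)} fails.}

By (\ref{taub}), (i) implies (ii), and (ii) contains (iii). Assume (iii). Fix a real $a$ with $\xi(a)\ne0$ and a real $b\ne a$, and put $v_1=f(a,\cdot)$, $v_2=f(b,\cdot)$. The minors of order two give
\begin{equation}
v_1\ol{v_2}-\ol{v_1}v_2\ne0\quad\text{on }\CC\setminus\RR.\label{ind}
\end{equation}
Together with the minors of order one this shows that $v_1$ has no zeros.

We first prove a topological property. Let $\Lambda\ni a$ be a symmetric set of six points, and let
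\begin{equation}
\phi=\sum_{\la\in\Lambda}c_\la f(\la,\cdot),\qquad c\in E_\Lambda\setminus\{0\}.\label{comb}
\end{equation}
Then \emph{$\phi$ cannot have a negative winding number along the boundary of a closed disc disjoint from $\Lambda$.}

The zeros of $\phi$ in $\CC\setminus\Lambda$ form a symmetric set. A symmetric set with at least six points has a symmetric subset $M$ with exactly six, and for this $M$ we would have $cA=0$. So by (iii) every function (\ref{comb}) has at most five zeros in $\CC\setminus\Lambda$.

Suppose that some winding number is negative. This persists under small changes of $c$, so we may assume that all $c_\la\ne0$ and that $\sum c_\la\xi(\la)\ne0$. By (b) the winding number of $\phi$ is then $-1$ around each point of $\Lambda$ and $-1$ along a large circle. Hence the indices $m_j$ of the zeros $z_j$ of $\phi$ satisfy $\sum m_j=5$. One of them is negative, so that
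\begin{equation}
\sum_j|m_j|\ge7.\label{seven}
\end{equation}
The quotient $\omega=\phi/v_1$ has the same indices at the points $z_j$. We use the argument of \cite{Rado}. If $m_j\ne0$, then in a small disc around $z_j$ we can write $\omega=\eta^{|m_j|}$, where $\eta$ is continuous and has index $\pm1$ at $z_j$. The function $\eta$ takes all sufficiently small values, in particular all $|m_j|$ roots of a small number $t\ne0$. So $\omega=t$ at no fewer than $|m_j|$ points of the disc. By (\ref{seven}), for small real $t\ne0$ the function $\phi-tv_1$ has at least seven zeros. But it is again of the form (\ref{comb}), a contradiction.

Next we derive a differential equation. By (c) and the Calder\'on--Zygmund inequality, each $f(\la,\cdot)$ belongs to $W^{1,p}_{\rm loc}$ off $\la$ and $\bar\la$ for all $p<\infty$. It is therefore differentiable almost everywhere, and its classical and weak derivatives agree. Because of (\ref{ind}) the equations
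\begin{equation}
\dbar v_k=qv_k+r\ol{v_k},\qquad k=1,2,\label{qr}
\end{equation}
define functions $q$ and $r$ that are locally integrable on $\CC\setminus\RR$.

Fix $\la$ and let $\phi=cf(\la,\cdot)+\bar cf(\bar\la,\cdot)$ with $c\in\CC$. Let $\nu\ne\la,\bar\la$ be a nonreal point at which $\phi$, $v_1$, $v_2$ are differentiable and (\ref{qr}) holds. By (\ref{ind}) we can subtract from $\phi$ a real combination of $v_1$ and $v_2$ so that the difference $\phi_0$ vanishes at $\nu$. Then
\[
\phi_0(\nu+z)=\alpha z+\beta\bar z+o(|z|),\qquad \beta=\bigl(\dbar\phi-q\phi-r\ol\phi\bigr)(\nu).
\]
Suppose that $\beta\ne0$. We cancel the holomorphic part by placing a weak pole at $\nu$. Let $v$ be the real combination of $v_1$ and $v_2$ with $v(\nu)=2\alpha+\beta$, and for $\eps>0$ put
\[
\phi_\eps=\phi_0+\eps^2\bigl(\alpha f(\nu,\cdot)+\bar\alpha f(\bar\nu,\cdot)\bigr)-\eps v.
\]
By (b), locally uniformly in $\zeta\ne0$,
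\begin{equation}
\lim_{\eps\to0}\frac{\phi_\eps(\nu+\eps\zeta)}\eps=\alpha\zeta+\beta\bar\zeta+\frac\alpha\zeta-2\alpha-\beta
=\beta(\bar\zeta-1)+\alpha\frac{(\zeta-1)^2}\zeta.\label{blow}
\end{equation}
On a small circle around $\zeta=1$ the term $\beta(\bar\zeta-1)$ dominates. So for small $\eps$ the function $\phi_\eps$ has winding number $-1$ along the corresponding circle around $\nu+\eps$. But $\phi_\eps$ is of the form (\ref{comb}) with $\Lambda=\{a,b,\la,\bar\la,\nu,\bar\nu\}$, completed by real points if it has fewer than six elements, and the circle encloses no point of $\Lambda$. This is impossible, so $\beta=0$. Taking $c=1$ and $c=i$ we conclude that for every $\la$ and almost every $\mu$
\begin{equation}
\dbar_\mu f(\la,\mu)=q(\mu)f(\la,\mu)+r(\mu)f(\la,\bar\mu).\label{eqq}
\end{equation}

It remains to remove $q$ and to check the class of $r$. Let $\la\notin\RR$ be a Lebesgue point of $q$ and $r$. Multiply (\ref{eqq}) by $\mu-\la$ and average over the disc $|\mu-\la|<\eps$. By (c) with $p=4$ the left-hand side is $O(\eps^{1/2})$. By (b), $(\mu-\la)f(\la,\mu)\to1$ and $(\mu-\la)f(\la,\bar\mu)\to0$ as $\mu\to\la$, so the right-hand side tends to $q(\la)$. Thus $q=0$ almost everywhere, and
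\begin{equation}
r(z)=\frac{\dbar v_1(z)}{\ol{v_1(z)}}.\label{rec}
\end{equation}
This function is symmetric. The product $(z-a)v_1(z)$ is continuous on the Riemann sphere and has no zeros, while $(z-a)\dbar v_1\in\Ko$ by (c). Hence $r\in\Ko$. By (c) the derivative in (\ref{eqq}) has no singular part, also on the real axis. So $f(\la,\cdot)$ solves (\ref{dbar}), and (b) gives $f=f[r]$. This proves (i), and (\ref{rec}) shows that $r$ is unique.

Finally we show that order six is needed. Let $\alpha(z)$ and $\beta(z)$ now be nonzero smooth symmetric functions with disjoint compact supports in $\CC\setminus\RR$, and let
\begin{equation}
f(\la,\mu)=\frac1{\mu-\la}+\eps\,\alpha(\la)\beta(\mu),\qquad\eps>0.\label{ex}
\end{equation}
This kernel is admissible. It is not a Cauchy--Jost function: for real $a$ we have $f(a,\mu)=1/(\mu-a)$, so (\ref{rec}) would give $r=0$, whereas $f\ne f[0]$. Let $P$ and $Q$ be the monic polynomials with roots $\Lambda$ and $M$. The formula for the inverse of a Cauchy matrix, which follows from (\ref{fin}) at $r=0$ by taking residues, gives $\tau(\Lambda,M)=1+\eps S$ with the real number
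\[
S=\sum_{\la\in\Lambda}\sum_{\mu\in M}\frac{\alpha(\la)\beta(\mu)}{\la-\mu}\,\frac{P(\mu)Q(\la)}{P'(\la)Q'(\mu)}.
\]
It suffices to bound $S$ uniformly for $n\le5$.

Split $\alpha$ and $\beta$ into their parts in the upper and lower half-planes. Consider one of the four resulting terms of $S$, with parts $\alpha_0$ and $\beta_0$. Fix bounded open neighborhoods $U$ and $U'$ of their supports, each lying in one open half-plane. Write $P=P_1P_2$ and $Q=Q_1Q_2$, where $P_1$ and $Q_1$ are monic with roots $\Lambda\cap U$ and $M\cap U'$. The term equals
\begin{gather*}
\sum_{\la\in\Lambda\cap U}\ \sum_{\mu\in M\cap U'}\frac{W(\la,\mu)}{P_1'(\la)Q_1'(\mu)},\\
W(\la,\mu)=\frac{\alpha_0(\la)\beta_0(\mu)}{\la-\mu}P_1(\mu)Q_1(\la)\frac{P_2(\mu)}{P_2(\la)}\frac{Q_2(\la)}{Q_2(\mu)},
\end{gather*}
where $W$ is extended by zero outside the product of the supports. A root $p$ of $P_2$ contributes the factor $1+(\mu-\la)/(\la-p)$. On that product it is bounded together with its derivatives, uniformly in $p\notin U$. The same holds for $Q_2$, and the roots of $P_1$ and $Q_1$ are bounded. Thus $W$ is bounded in $C^2$ uniformly in $\Lambda$ and $M$.

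A symmetric set of at most five points has at most two points in an open half-plane. Therefore the double sum, if not empty, is a divided difference of $W$ of order at most one in each variable, and it is bounded by a constant times the $C^2$-norm of $W$. So for small $\eps$ the kernel (\ref{ex}) has $\tau(\Lambda,M)>0$ for all $n\le5$. This completes the proof.

\section{Conclusion}
For real scattering data of any size the generating equation (\ref{X}) describes global flows, and its finite form (\ref{fin}) is regular for every simple real Miwa shift. The resulting $\tau$-function is positive on the whole group of real shifts and obeys (\ref{taub}), (\ref{fay}) and (\ref{HM}). Conversely, among admissible kernels regularity of the shifts of order up to six already implies both $\dbar$-equations, and with them the bounds (\ref{sv}) in all orders.

Two restrictions should be kept in mind. The converse yields scattering data of class $\Ko$ and does not say which of these data correspond to rapidly decaying potentials. Also, differentiability with respect to $x_k$, $k\ge2$, was proved only under the moment condition stated before (\ref{xk}). The flows (\ref{flow}) and the Miwa shifts need no such condition.

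\end{document}
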